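# A short proof of the decomposition theorem for nested resource allocation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vidal, Jaillet and Maculan showed that convex resource allocation with $n$ variables, $m$ nested constraints and total $B$ reduces to a hierarchy of problems without nested constraints. This gives time $O(n\log m\log(B/n))$ for integer variables, and $O(n\log m\log(B/\varepsilon))$ for accuracy $\varepsilon$ with real variables. We prove their decomposition theorem by one explicit exchange, defined by a running minimum. The same argument covers integer and real variables and arbitrary ties, and it uses only the definition of convexity. A second explicit exchange gives the accuracy guarantee.

## 1. The theorem

Let $\mathbb K$ be $\mathbb Z$ or $\mathbb R$. The prefix sums of a vector are written with the corresponding capital letter: $X_k=x_1+\dots+x_k$ and $X_0=0$. We write $r^+=\max(r,0)$. "Between" includes both endpoints, in either order.

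The data are:

- indices $0=s_0<s_1<\dots<s_m=n$;
- nonnegative numbers $d_i,a_j\in\mathbb K$, with $a_0=0$ and $a_m=B$;
- convex functions $f_i:[0,d_i]\to\mathbb R$, not necessarily strictly convex or differentiable.

The problem NESTED is to minimize $f(x)=\sum_i f_i(x_i)$ over $x\in\mathbb K^n$ subject to

$$
0\le x_i\le d_i\quad(1\le i\le n),\qquad X_{s_j}\le a_j\quad(0<j<m),\qquad X_n=B.
$$

A *RAP* (simple resource allocation problem) has the same kind of objective, but its only constraints are a prescribed total and bounds on individual variables.

For $1\le v\le w\le m$, let $\mathrm{Nested}(v,w)$ be the instance on the variables with $s_{v-1}<i\le s_w$, with nested bounds $a_j-a_{v-1}$ for $v\le j<w$ and total $a_w-a_{v-1}$. The whole problem is $\mathrm{Nested}(1,m)$.

**Theorem 1 (decomposition).** *Let $1\le t<m$ and $c=s_t$. Let $y$ be the concatenation of any optimal solutions of $\mathrm{Nested}(1,t)$ and $\mathrm{Nested}(t+1,m)$. Put*

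$$
\Omega(y)=\{z\in\mathbb K^n:\ Z_n=B,\quad 0\le z_i\le y_i\ \ (i\le c),\quad y_i\le z_i\le d_i\ \ (i>c)\}.
$$

*(i) Every $z\in\Omega(y)$ is feasible for NESTED.*

*(ii) For every feasible $x$ there is $z\in\Omega(y)$ with $f(z)\le f(x)$.*

*Hence every optimum of the RAP $\min_{\Omega(y)}f$ is optimal for NESTED. If NESTED has an optimum, it has one in $\Omega(y)$.*

**The algorithm** of [VJM] first tightens the bounds. Let $\kappa_j=\sum_{s_{j-1}<i\le s_j}d_i$ be the capacity of block $j$.

1. For $j=m-1,\dots,1$, set $a_j\leftarrow\min(a_j,a_{j+1})$. We add this pass so that the input bounds need not be nondecreasing.
2. For $j=1,\dots,m$, set $a_j\leftarrow\min(a_j,a_{j-1}+\kappa_j)$. If now $a_m<B$, report infeasibility.
3. Solve $\mathrm{Nested}(1,m)$ recursively. $\mathrm{Nested}(v,v)$ is a RAP. For $v<w$, put $t=\lfloor(v+w)/2\rfloor$ and solve $\mathrm{Nested}(v,t)$ and $\mathrm{Nested}(t+1,w)$. Then solve the RAP that Theorem 1 gives for the instance $\mathrm{Nested}(v,w)$.

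Arithmetic operations, comparisons, rounding down and evaluations of $f_i$ have unit cost.

**Theorem 2 (correctness and running time).**

*(a) The algorithm detects infeasibility correctly. On a feasible instance it returns an optimum, whichever optima the RAP calls return.*

*(b) For $\mathbb K=\mathbb Z$, it runs in time $O(n\log(2m)\log(2+B/n))$.*

*(c) If the RAPs can be solved exactly in linear time, it runs in time $O(n\log(2m))$. This includes real variables with quadratic costs whose leading coefficients are positive.*

*(d) For $\mathbb K=\mathbb R$ and any $\varepsilon>0$, if an optimum exists, a feasible point within $\ell_\infty$-distance $\varepsilon$ of an optimum can be found in time $O(n\log(2m)\log(2+B/\varepsilon))$.*

Feasible problems have optima when $\mathbb K=\mathbb Z$ or the $f_i$ are continuous. A convex function can jump at an endpoint of its domain, and then a real optimum may fail to exist. Existence is tacitly assumed in [VJM].

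In the numbering of the April 2014 version of [VJM], our Theorem 1 contains their Theorems 1 and 2 and Corollary 1. Our Theorem 2 contains the bounds of their Section 4. Part (d) also allows arbitrary real data.

## 2. Previous proofs and what is new

Before [VJM], the best integer bound was Hochbaum's $O(n\log n\log(B/n))$ [H], with a correction in [MS]. See [AS] for a survey. The decomposition, or the monotonicity property behind it, has been proved in the following ways.

- **Vidal, Jaillet and Maculan [VJM]** invoke the optimality of the greedy algorithm on polymatroids [FG]. They perturb the objective to control ties, and change variables to treat the second half. They then reach real variables by a scaling limit, using Hochbaum's proximity theorem [H]. That theorem is used again for the accuracy guarantee.
- **Vidal, Gribel and Jaillet [VGJ]** treat the more general problem with lower and upper nested bounds. They prove monotonicity using Karush–Kuhn–Tucker multipliers and an iteratively constructed sequence of solutions, assuming Lipschitz costs. They connect the integer and real problems through the proximity theorem of [MST]. Their monotonicity proof is adapted to quadratic costs in [SHG].
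- **Harks, Klimm and Peis [HKP]** show that, on an integer polymatroid, a unit change of the total requires only a unit change in one coordinate of an optimum. This gives the integer monotonicity by iteration. Their proof invokes the local optimality criterion for polymatroids.

**The contribution here is the proof.** It starts from the classical exchange inequality for separable convex functions, Lemma 3 below. That inequality is usually combined with a decomposition into circuits, as in the monotonicity theory of Granot and Veinott [GV] and the proximity theory of Hochbaum and Shanthikumar [HS]. We instead write down the whole exchange at once, in terms of prefix sums:

- A *running minimum* proves Theorem 1, for both halves and both kinds of variables simultaneously. Running extrema are familiar from Riesz's rising sun lemma.
- *Rounding down the gaps* between prefix sums proves proximity. The resulting constant $n-1$ is known [MST].

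To my knowledge, these two constructions have not been used for this theorem before. Neither needs polymatroids, multipliers, an optimality criterion, tie-breaking, repeated exchanges or limits.

The only results we import are the two RAP solvers that [VJM] also uses as subroutines. They enter only into the running times.

- **Frederickson and Johnson [FJ].** An integer RAP with $k$ nonnegative variables, convex costs and total $T$ can be solved in time $O(k\log(2+T/k))$. To handle individual bounds, subtract the lower bounds and give increments beyond the upper bounds infinite cost.
- **Brucker [Br].** A real RAP with $k$ variables and quadratic costs with positive leading coefficients can be solved exactly in time $O(k)$.

## 3. The exchange inequality

**Lemma 3.** *Let $x,y$ be feasible, $u=y-x$ and $\delta\in\mathbb K^n$. Suppose that for $1\le k\le n$,*

$$
\delta_k\text{ lies between }0\text{ and }u_k,\qquad \Delta_k\text{ lies between }0\text{ and }U_k. \tag{1}
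$$

*Then $x+\delta$ and $y-\delta$ are feasible, and*

$$
f(x+\delta)+f(y-\delta)\le f(x)+f(y). \tag{2}
$$

*Proof.* Each coordinate and each prefix sum of the two new vectors lies between the corresponding values for $x$ and $y$. This gives feasibility. Write $\delta_i=\lambda_i u_i$ with $0\le\lambda_i\le1$. By convexity,

$$
\begin{aligned}
f_i(x_i+\delta_i)&\le(1-\lambda_i)f_i(x_i)+\lambda_i f_i(y_i),\\
f_i(y_i-\delta_i)&\le\lambda_i f_i(x_i)+(1-\lambda_i)f_i(y_i).
\end{aligned}
$$

Add these and sum over $i$. ∎

## 4. Proof of Theorem 1

Imposing $X_c=a_t$ splits NESTED into the independent problems $\mathrm{Nested}(1,t)$ and $\mathrm{Nested}(t+1,m)$. So $y$ has least cost among the feasible vectors whose $c$-th prefix sum is $a_t$.

**(i)** Let $z\in\Omega(y)$. The sequence $Y_k-Z_k$ starts at $0$, is nondecreasing up to $k=c$, is nonincreasing afterwards, and ends at $0$. Hence $Z_k\le Y_k$ for all $k$, and $z$ is feasible.

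**(ii)** Put $u=y-x$, so that $U_0=0$ and $U_c=a_t-X_c\ge0$. Take the running minimum of $U^+$, moving outwards from $c$:

$$
\Delta_k=\min\{U_j^+:\ j\text{ between }k\text{ and }c\}\quad(0\le k\le n),\qquad \delta_i=\Delta_i-\Delta_{i-1}.
$$

Then $\delta\in\mathbb K^n$, $\Delta_0=0$ and $\Delta_c=U_c$. Also $\delta_i\ge0$ for $i\le c$, and $\delta_i\le0$ for $i>c$.

We check (1). Since $0\le\Delta_k\le U_k^+$, the number $\Delta_k$ lies between $0$ and $U_k$. Now suppose $\delta_i\ne0$. Write $\{i-1,i\}=\{k,l\}$, where $l$ is the index farther from $c$. The running minimum drops at $l$, so $\Delta_l=U_l^+$ and $\Delta_k>0$. Therefore

$$
U_l\le\Delta_l<\Delta_k\le U_k,
$$

which shows that $\delta_i$ lies between $0$ and $u_i$.

By Lemma 3, both $x+\delta$ and $z=y-\delta$ are feasible. The signs of $\delta$ give $z\in\Omega(y)$. The $c$-th prefix sum of $x+\delta$ is $X_c+U_c=a_t$, so $f(x+\delta)\ge f(y)$. Now (2) gives $f(z)\le f(x)$. ∎

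*Example.* With $n=8$ and $c=5$, the sequence $U=(0,3,-1,2,5,\mathbf 4,1,3,0)$ gives $\Delta=(0,0,0,2,4,\mathbf 4,1,1,0)$.

## 5. Proximity

The next lemma is needed only for Theorem 2(d).

**Lemma 4.** *Let $\mathbb K=\mathbb R$ and $h>0$. Suppose $x$ is feasible and has least cost among the feasible points of $x+h\mathbb Z^n$. If NESTED has an optimum, it has one within $\ell_\infty$-distance $(n-1)h$ of $x$.*

*Proof.* Let $y$ be an optimum and $u=y-x$. Since $U_0=U_n=0$, the set $V=\{U_0,\dots,U_n\}$ has at most $n$ elements. Round each gap of $V$ down to a multiple of $h$. That is, define $\varphi:V\to h\mathbb Z$ by $\varphi(0)=0$ and

$$
\varphi(\beta)-\varphi(\alpha)=h\lfloor(\beta-\alpha)/h\rfloor\qquad\text{for consecutive elements }\alpha<\beta\text{ of }V.
$$

Summing over at most $n-1$ gaps gives, for all $\alpha\le\beta$ in $V$,

$$
0\le\varphi(\beta)-\varphi(\alpha)\le\beta-\alpha\le\varphi(\beta)-\varphi(\alpha)+(n-1)h. \tag{3}
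$$

Put $\Delta_k=\varphi(U_k)$ and $\delta_k=\Delta_k-\Delta_{k-1}$. Applying (3) to the pairs $\{0,U_k\}$ and $\{U_{k-1},U_k\}$ gives (1), and also $|u_k-\delta_k|\le(n-1)h$.

By Lemma 3, $x+\delta$ is a feasible point of $x+h\mathbb Z^n$, so $f(x+\delta)\ge f(x)$. By (2), the feasible point $y-\delta$ is then optimal. It differs from $x$ by $u-\delta$. ∎

## 6. Proof of Theorem 2

**(a)** Every feasible $x$ satisfies $X_{s_{j-1}}\le X_{s_j}\le X_{s_{j-1}}+\kappa_j$. Hence the inequalities $X_{s_j}\le a_j$ remain valid throughout steps 1 and 2. If $a_m<B$ afterwards, there is no feasible point. Otherwise the feasible set is unchanged, and

$$
0\le a_j-a_{j-1}\le\kappa_j\qquad(1\le j\le m). \tag{4}
$$

Here step 1 establishes the left inequality. Step 2 preserves it and establishes the right one.

By (4), each RAP $\mathrm{Nested}(v,v)$ is feasible. Every other RAP is feasible because $y\in\Omega(y)$. Theorem 1 and induction on $w-v$ show that each call returns an optimum of $\mathrm{Nested}(v,w)$.

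**(b), (c)** The recursion has at most $1+\lceil\log_2m\rceil$ levels. The calls on one level involve disjoint ranges of blocks. So their sizes $k_\nu$ and totals $T_\nu$ satisfy $\sum k_\nu\le n$ and, by (4), $\sum T_\nu\le B$. Apart from the RAP solver, each level takes time $O(n)$, as does the tightening. This proves (c), using [Br] for quadratic costs.

For (b), put $\rho=2+B/n$. Since $\ln\xi\le\ln\rho+\xi/\rho$ for all $\xi>0$,

$$
\sum_\nu k_\nu\ln(2+T_\nu/k_\nu)\le n\ln\rho+\frac{2n+B}{\rho}=n(1+\ln\rho).
$$

By [FJ], each level therefore takes time $O(n\log\rho)$.

**(d)** Run steps 1 and 2. By (4), filling each block $j$ from left to right with the amount $a_j-a_{j-1}$ gives a feasible $g$ with $G_{s_j}=a_j$ for all $j$. Put

$$
h=\varepsilon/n,\qquad p_i=\lfloor g_i/h\rfloor,\qquad r=g-hp,
$$

so that $0\le r_i<h$. The points of $g+h\mathbb Z^n$ are $r+hz=g+h(z-p)$ with $z\in\mathbb Z^n$. Such a point is feasible exactly when

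$$
0\le z_i\le\lfloor(d_i-r_i)/h\rfloor\quad(1\le i\le n),\qquad Z_{s_j}\le P_{s_j}\quad(0<j<m),\qquad Z_n=P_n.
$$

With the convex costs $f_i(r_i+hz_i)$, this is an integer instance of NESTED. It has the feasible point $p$, and its total is $P_n\le B/h=nB/\varepsilon$. By (b), an optimum $z$ is found in time $O(n\log(2m)\log(2+B/\varepsilon))$. By Lemma 4, $r+hz$ lies within $(n-1)h<\varepsilon$ of a real optimum. ∎
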